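\documentclass{article}
\usepackage{amsmath, amssymb, amsfonts}
\newtheorem{result}{Result}
\title{Horizon pressure without surface energy: exact junction conditions for general horizons, with the Schwarzschild, Kerr and Rindler geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\numberwithin{equation}{section}
\maketitle

\begin{abstract}
Culetu proposed that the Schwarzschild and Rindler horizons carry a surface stress with energy density $\rho_s=0$ and pressure $p_s=1/16\pi l$. We treat the junction conditions for a stress with $\rho_s=0$ exactly, on a general horizon, in any dimension and with no symmetry. They give an equation of Monge--Amp\`ere type, which we show becomes linear after a Legendre transformation. On a nondegenerate Killing horizon with compact sections, a time-independent pressure must be uniform and equal to $1/(16\pi l\alpha)$. Here $\alpha$ is a zero of the principal eigenvalue of an operator that interpolates between the stability operators of the two sides. For complete horizons with compact sections we find necessary and sufficient conditions for a junction with nowhere vanishing pressure, allowing any time dependence. Two Schwarzschild geometries admit none. Two subextremal Kerr geometries admit one exactly when the spin is reversed across the horizon. On the four-dimensional Rindler horizon we find all such junctions, and Culetu's is one of them.
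\end{abstract}

\section{Introduction}

The membrane paradigm assigns to a horizon of surface gravity $\kappa$ a fictitious pressure $\kappa/8\pi$ \cite{PT,PW}. Culetu \cite{HC} argued that the Schwarzschild and Rindler horizons carry a real stress of this kind. From the jump of the extrinsic curvature between two stretched horizons he obtained $\rho_s=0$ and $p_s=1/16\pi l$, where $2l$ is the proper distance to the horizon. His calculation does not impose the first junction condition, and the smooth Kruskal and Minkowski extensions show that no stress is forced. It leaves the question of which horizons \emph{can} carry pressure without surface energy, and how large that pressure is.

The exact framework is the theory of null shells of Barrab\`es and Israel \cite{BI,EP}, in which the pressure is the jump of $\kappa/8\pi$. They noticed that two geometries can be soldered along a horizon in many ways, and treated spherical examples. Mazur and Mottola \cite{MM} found a surface tension on the horizon of a gravastar, and Beltracchi, Gondolo and Mottola \cite{BGM} derived the surface stress on a stationary rotating horizon.

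Blau and O'Loughlin \cite{BO} computed the stress tensor of an arbitrary soldering of the Schwarzschild horizon (see \cite{BB} for slow rotation). Manzano and Mars \cite{MM1,MM2} did so for general null boundaries. They also showed that the pressure vanishes if two bifurcate horizons are joined with their Killing vectors identified. Manzano, Ohanyan and Steinbauer \cite{MOS} constructed the metrics of shells with pressure in constant curvature. These formulas give the stress once the soldering is known. They show, for instance, that a Schwarzschild shell with no density and no current on the Kruskal sections has no pressure. That does not settle the question, because the frame in which the current vanishes is not known in advance and need not be tangent to any family of sections.

In this paper we prescribe $\rho_s=0$ and solve for the soldering. We first show that the problem is equivalent to a linear equation (Result 1). We then replace Culetu's formula by $p_s=1/(16\pi l\alpha)$, with $\alpha$ fixed by the two geometries (Result 2). Our main result decides, for every pair of complete horizons with compact sections, whether a junction with $\rho_s=0$ and nowhere vanishing pressure exists (Result 3). The answer is given in terms of the stability operator of marginally trapped surfaces \cite{AMS,Ma}, whose principal eigenvalue Jaramillo \cite{Ja} has interpreted as a pressure difference. We add a uniqueness statement (Result 4) and classify the Rindler junctions (Result 5).

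Two techniques are borrowed. Donaldson \cite{Do} used a Legendre transformation for an equation closely related to our Rindler case. The concavity argument of Sec.~2 and the extreme-point argument of Sec.~5 come from the theory of periodic elliptic operators \cite{LP}.

We use units with $G=c=1$. All data are smooth up to the horizon on each side.

\section{Geometry of the horizon}

Two spacetimes of dimension $n+2\geq4$ are joined along a null hypersurface $\mathcal H$, on which their induced metrics agree. The exterior $(+)$ lies to the past of $\mathcal H$, the interior $(-)$ lies to its future, and $[f]=f^+-f^-$. The generators have a future tangent $k$ and are labelled by the points $x$ of a connected $n$-manifold $\Sigma$. On each side we assume that the Einstein tensor satisfies
\begin{equation}
G^a{}_bk^b=-\varepsilon^\pm(x)\,k^a\qquad\text{on }\mathcal H. \label{bulk}
\end{equation}
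This holds in vacuum with any cosmological constant, and on every Killing horizon of constant surface gravity. Only the gravitational junction conditions are considered.

By (\ref{bulk}), the jump of the Raychaudhuri equation says that $p_s$ times the expansion of $k$ vanishes \cite{BI,BO}. If $p_s\neq0$ the expansion is zero, and the same equation then makes the shear zero. So $\mathcal H$ is necessarily a non-expanding horizon. It induces a metric $\gamma_{AB}$ on $\Sigma$, with connection $D$, Laplacian $\Delta$ and scalar curvature $R_\gamma$.

Let $W$ and $V$ be future-increasing affine parameters of the exterior and the interior. In the coordinates $(W,x^A)$ the exterior connection on $\mathcal H$ reads
\begin{equation}
\nabla^+_W\partial_W=0,\qquad \nabla^+_A\partial_W=\omega^+_A\partial_W,\qquad
\nabla^+_A\partial_B=\Gamma^C_{AB}\partial_C+\chi^+_{AB}\partial_W. \label{conn}
\end{equation}
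Here $\omega^+$ is the rotation one-form and $\theta^+=\gamma^{AB}\chi^+_{AB}$ is the transverse expansion of the sections $W=$ const. The standard horizon equations \cite{ABL} give
\begin{equation}
\partial_W\omega^+=0,\qquad \theta^+=\left(D\cdot\omega^++|\omega^+|^2-Q^+\right)W+h^+(x),\qquad Q^+=\tfrac12R_\gamma-\varepsilon^+, \label{theta}
\end{equation}
where $h^+$ is the expansion at $W=0$. The same formulas with $V$ define $\omega^-$, $Q^-$ and $h^-$. We put
\begin{equation}
\beta=[\omega],\qquad\delta=[Q],\qquad\omega_\alpha=\omega^+-\alpha\beta,\qquad Q_\alpha=Q^+-\alpha\delta,
\end{equation}
and introduce, for real $\alpha$, the operators
\begin{equation}
L_\alpha=-(D+\omega_\alpha)^2+Q_\alpha. \label{pencil}
\end{equation}
Then $L_0$ and $L_1$ are the formal adjoints of the stability operators of the exterior and the interior \cite{AMS,Ma}. A rescaling $W\to e^{\zeta(x)}W$ replaces $\omega^+$ by $\omega^+-d\zeta$ and conjugates $L_\alpha$. A shift $W\to W-f(x)$ replaces $h^+$ by $h^+-L_0f$. The same applies to $V$.

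From now until Sec.~7, $\Sigma$ is closed. Then $L_\alpha$ has a real, simple principal eigenvalue $\lambda(\alpha)$, and no eigenvalue has a smaller real part. It is the only eigenvalue with a positive eigenfunction $\psi_\alpha$. The adjoint has the same principal eigenvalue, with an eigenfunction $\psi^*_\alpha>0$ \cite{AMS}. We normalize by $\int\psi^*_\alpha\psi_\alpha=1$. By simplicity these objects can be taken smooth in $\alpha$, and
\begin{equation}
\lambda'(\alpha)=\int_\Sigma\psi^*_\alpha\dot L_\alpha\psi_\alpha,\qquad \dot L_\alpha=\partial_\alpha L_\alpha. \label{FH}
\end{equation}
We write
\begin{equation}
\lambda^+=\lambda(0),\qquad\lambda^-=\lambda(1),\qquad\bar h^+=\int_\Sigma\psi^*_0h^+,\qquad\bar h^-=\int_\Sigma\psi^*_1h^-.
\end{equation}
A side is \emph{stable} if its $\lambda$ is nonnegative. If its $\lambda$ is zero, the sign of its $\bar h$ does not depend on the affine parameter.

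We need two properties of $\lambda(\alpha)$. With $Y_\alpha=\omega_\alpha+D\ln\psi_\alpha$, the eigenvalue equation is
\begin{equation}
\lambda(\alpha)=Q_\alpha-D\cdot Y_\alpha-|Y_\alpha|^2. \label{ric}
\end{equation}
Let $a\neq b$, $0<t<1$, $\alpha=(1-t)a+tb$ and $f=\psi_a^{1-t}\psi_b^t$. Then
\begin{equation}
L_\alpha f/f=(1-t)\lambda(a)+t\lambda(b)+t(1-t)|Y_a-Y_b|^2.
\end{equation}
Integration against $\psi^*_\alpha f$ shows that $\lambda$ is concave. Equality requires $Y_a=Y_b$, which makes $\beta$ exact and, by (\ref{ric}), $\delta$ constant. In that case $\lambda$ is affine, and in every other case it is strictly concave.

Next, multiply (\ref{ric}) by $f^2$, for any smooth $f$, and integrate:
\begin{equation}
\lambda(\alpha)\int_\Sigma f^2=\int_\Sigma\left(|Df|^2+Q_\alpha f^2-|Df-fY_\alpha|^2\right). \label{var}
\end{equation}
We call the pair of horizons \emph{twisted} if $\beta$ is not exact or if $\delta$ takes both signs. If $\beta$ is not exact, take $f=1$. The integral of $|Y_\alpha|^2$ is at least the squared norm of the co-closed part of $\omega_\alpha$, which grows like $\alpha^2$. If $\delta$ takes both signs, take $f$ supported where $\alpha\delta>0$. Either way,
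\begin{equation}
\text{for a twisted pair, $\lambda$ is strictly concave and } \lambda(\alpha)\to-\infty\text{ as }\alpha\to\pm\infty. \label{tw}
\end{equation}

\section{Junction conditions on the horizon}

This section is local. A junction is a soldering $W=H(V,x)$ with $H_V>0$. We take $k=\partial_V$ and put $q=\ln H_V$. For vectors tangent to $\mathcal H$, the two connections differ by $\nabla^+_XY-\nabla^-_XY=C(X,Y)k$. In the coordinates $(V,x^A)$ the surface stress tensor is \cite{BI,EP,MM1}
\begin{gather}
S=\mu\,k\otimes k+j^A(k\otimes\partial_A+\partial_A\otimes k)+p_s\gamma^{AB}\partial_A\otimes\partial_B,\\
8\pi\mu=\gamma^{AB}C_{AB},\qquad8\pi j_A=-C_{VA},\qquad8\pi p_s=C_{VV}.
\end{gather}
If $k$ is multiplied by a positive function, so is $S$. From $\nabla^-dW-\nabla^+dW=H_VC$ and (\ref{conn}) we recover the known expressions
\begin{equation}
\begin{gathered}
8\pi p_s=k(q),\qquad 8\pi j_A=-(\partial_Aq+\beta_A),\\
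8\pi\mu=\frac{\Delta H+2\omega^+\cdot DH+\theta^+}{H_V}-\theta^-.
\end{gathered} \label{known}
\end{equation}

The quantities $\mu$ and $j$ depend on the choice of sections. Where $p_s\neq0$ we can complete the square:
\begin{equation}
S=\rho_s\,k\otimes k+p_s\gamma^{AB}X_A\otimes X_B,\qquad X_A=\partial_A+\frac{j_A}{p_s}k,\qquad\rho_s=\mu-\frac{|j|^2}{p_s}. \label{rest}
\end{equation}
The $X_A$ span the unique spacelike $n$-plane in which there is no current, and $\rho_s$ is the energy density for observers orthogonal to it. So $\rho_s=0$ says invariantly that $S$ is the pressure times a spatial projector, which is the form found in \cite{HC}. Explicitly, $\rho_s=0$ is the fully nonlinear equation
\begin{equation}
H_{VV}\left(\Delta H+2\omega^+\cdot DH+\theta^+-H_V\theta^-\right)=|DH_V+H_V\beta|^2. \label{MA}
\end{equation}

Since $k(q)\neq0$, we may use $(q,x^A)$ as coordinates and regard $V$ and $W$ as the unknowns, with $W_q=e^qV_q$. By (\ref{known}), $X_A(q)=-\beta_A$. In the new coordinates, therefore,
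\begin{equation}
X_A=\partial_A-\beta_A\partial_q,
\end{equation}
which no longer involves the soldering. Eq.~(\ref{conn}) gives
\begin{equation}
\nabla^+_{X_A}X_B=\Gamma^C_{AB}X_C+\left(X_AX_BW-\Gamma^C_{AB}X_CW+2\omega^+_{(A}X_{B)}W+\chi^+_{AB}\right)\partial_W.
\end{equation}
By (\ref{theta}), the trace of the bracket is $h^+-\mathcal L^+W$, where
\begin{equation}
\mathcal L^\pm=-(D+\omega^\pm-\beta\partial_q)^2+Q^\pm
\end{equation}
and $D$ now acts at fixed $q$. The interior gives $h^--\mathcal L^-V$ in the same way. Since $8\pi\rho_s=\gamma^{AB}C(X_A,X_B)$ and $\partial_W=e^{-q}k$, we get
\begin{equation}
8\pi e^q\rho_s=h^+-\mathcal L^+W-e^q\left(h^--\mathcal L^-V\right). \label{rho1}
\end{equation}

Now introduce the Legendre transform $\phi=e^qV-W$, for which
\begin{equation}
V=e^{-q}\phi_q,\qquad W=\phi_q-\phi,\qquad8\pi p_s=\frac{e^q}{\phi_{qq}-\phi_q}. \label{leg}
\end{equation}
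Conversely, (\ref{leg}) turns any $\phi$ with $\phi_{qq}\neq\phi_q$ into a soldering with $H_V=e^q$. Using $e^q\mathcal L^-V=(\mathcal L^+-\delta)(e^qV)$ in (\ref{rho1}), we arrive at the following.

\begin{result}
For every junction with $p_s\neq0$,
\begin{equation}
8\pi e^q\rho_s=\mathcal A\phi+h^+-e^qh^-,\qquad\mathcal A=-(D+\omega^+-\beta\partial_q)^2+Q^+-\delta\partial_q. \label{lin}
\end{equation}
In particular, $\rho_s=0$ is a linear equation for $\phi$.
\end{result}

The operator $\mathcal A$ commutes with $\partial_q$. Applying $\partial_q-1$ and $\partial_q$, we see that $\rho_s=0$ is equivalent to the pair
\begin{equation}
\mathcal AW=h^+,\qquad\mathcal A(e^qV)=e^qh^-. \label{pair}
\end{equation}
The operators (\ref{pencil}) enter because, for $f=f(x)$,
\begin{equation}
\mathcal A(e^{\alpha q}f)=e^{\alpha q}L_\alpha f,\qquad
\mathcal A(qe^{\alpha q}f)=e^{\alpha q}\left(qL_\alpha f+\dot L_\alpha f\right). \label{mode}
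\end{equation}

\section{Junction conditions with a time-independent pressure}

Let the exterior be bounded by the part $W>0$ of a nondegenerate Killing horizon, with Killing vector $\xi=\kappa W\partial_W$. Invariance under $\xi$ makes $\theta^+$ homogeneous of degree one in $W$, so $h^+=0$. The interior need not be stationary.

In this section $S$ is referred to $k=\xi$. For the geometries of \cite{HC}, giving $\xi$ unit length on the stretched horizon makes $\kappa=1/2l$ to leading order. We take $\kappa=1/2l$ as the definition of $l$ in general. The ratio $p_s/\kappa$ does not depend on the normalization.

Suppose that $\rho_s=0$ and that $p_s$ is nowhere zero and constant along each generator. Write $8\pi p_s=\kappa/\alpha(x)$. Then $8\pi p_s=\xi(q)$ integrates to
\begin{equation}
W=e^{\alpha(x)q}\psi(x),\qquad\psi>0.
\end{equation}
The expression $e^{-\alpha q}\mathcal AW$ is a polynomial in $q$ whose quadratic term is $-q^2|D\alpha|^2\psi$. So the first equation (\ref{pair}) forces $\alpha$ to be constant, and it then reads $L_\alpha\psi=0$. Hence $\lambda(\alpha)=0$ and $\psi=c\psi_\alpha$ with $c>0$.

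It remains to solve the second equation (\ref{pair}). Integrating $V_q=e^{-q}W_q$ and using (\ref{mode}), we find
\begin{equation}
\begin{aligned}
V&=\frac{c\alpha}{\alpha-1}e^{(\alpha-1)q}\psi_\alpha+v(x), & L_1v&=h^- &&(\alpha\neq1),\\
V&=cq\psi_1+v(x), & L_1v&=h^--c\dot L_1\psi_1 &&(\alpha=1).
\end{aligned} \label{stat}
\end{equation}
The first equation for $v$ is solvable if $\lambda^->0$. It is also solvable if the interior boundary is a nondegenerate Killing horizon, where we can take $h^-=0$. By (\ref{FH}) and the Fredholm alternative, the second is solvable exactly when $\bar h^-=c\lambda'(1)$.

\begin{result}
If $\rho_s=0$ and the pressure is nowhere zero and time-independent, then it is uniform and
\begin{equation}
p_s=\frac{1}{16\pi l\,\alpha},\qquad\lambda(\alpha)=0. \label{main}
\end{equation}
Conversely, each zero $\alpha\neq0$ of $\lambda$ for which (\ref{stat}) is solvable gives such a junction, along the part of the interior horizon swept by $V$.
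\end{result}

By concavity, at most two pressures are possible unless $\lambda\equiv0$. Culetu's value requires a marginally stable interior, $\lambda^-=0$. If $\lambda^\pm>0$, no zero lies in $[0,1]$, so $p_s<1/16\pi l$. In spherical symmetry $\lambda=Q^+-\alpha\delta$, and one recovers the static solderings of \cite{BI}.

There is also a lower bound. Take two four-dimensional vacuum horizons with $\varepsilon^\pm=0$, spherical sections of area $A$ and a common axial symmetry $\eta$. Their angular momenta are $J^\pm=\frac1{8\pi}\int\omega^\pm(\eta)$. The function $\psi_\alpha$ is axisymmetric because $\lambda(\alpha)$ is simple. At a zero of $\lambda$, (\ref{var}) therefore gives
\begin{equation}
\int_\Sigma\left(|Df|^2+\tfrac12R_\gamma f^2\right)\geq\int_\Sigma f^2\,\frac{\omega_\alpha(\eta)^2}{|\eta|^2}
\end{equation}
for all axisymmetric $f$. Jaramillo, Reiris and Dain showed that this inequality implies $A\geq|\int\omega_\alpha(\eta)|$ (Eqs.~(12)--(21) of \cite{JRD}). Thus $A\geq8\pi|J^+-\alpha[J]|$, and
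\begin{equation}
|p_s|\geq\frac1{16\pi l}\,\frac{8\pi|[J]|}{A+8\pi|J^+|}. \label{Jb}
\end{equation}

\section{Junction conditions on a complete horizon}

We now assume no Killing vector and allow any time dependence. The generators are complete on both sides, so $H(\cdot,x)$ maps $\mathbb R$ onto $\mathbb R$. We look for junctions with $\rho_s=0$ and $p_s>0$ everywhere. The difficulty is that the range of $q$ is unknown and may vary from one generator to another.

Two substitutions preserve the form of (\ref{pair}). Changing the signs of $W$, $V$ and $h^\pm$ reverses the sign of $p_s$, so negative pressure needs no separate treatment. The substitution
\begin{equation}
(W,V,q)\to(-V,-W,-q),\qquad(\omega^\pm,Q^\pm,h^\pm)\to(\omega^\mp,Q^\mp,-h^\mp) \label{swap}
\end{equation}
keeps $p_s>0$ and exchanges the two sides.

\medskip
\emph{Both sides must be stable.} Suppose that a junction exists. Define
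\begin{equation}
\mathcal Df=-\psi_0^{-1}(\mathcal A-\lambda^+)(\psi_0f),\qquad w=W/\psi_0,\qquad g_\alpha=e^{\alpha q}\psi_\alpha/\psi_0.
\end{equation}
The operator $\mathcal D$ has a nonnegative principal part and no term of order zero. Hence $\mathcal Df\geq0$ at a local minimum of $f$. By (\ref{pair}) and (\ref{mode}),
\begin{equation}
\mathcal Dw=\lambda^+w-h^+/\psi_0,\qquad\mathcal Dg_\alpha=-\left(\lambda(\alpha)-\lambda(0)\right)g_\alpha. \label{Dw}
\end{equation}
Fix $w_0>0$ and let $E_\pm=\{\pm w\geq w_0\}$ be the two ends of $\mathcal H$. Their boundaries are compact. So there is an $\epsilon>0$ such that
\begin{equation}
f_\alpha=g_\alpha/\alpha-\epsilon w
\end{equation}
has $\partial_qf_\alpha=g_\alpha-\epsilon w_q>0$ on both boundaries, for all $0<|\alpha|\leq1$.

Assume that $\mathcal Dw\geq c\geq0$ on $E_-$, and take $0<\alpha\leq1$. Since $f_\alpha\geq-\epsilon w$, the function $f_\alpha$ attains a minimum on $E_-$. By the choice of $\epsilon$, the minimum is not on the boundary. At that point
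\begin{equation}
0\leq\mathcal Df_\alpha\leq-\frac{\lambda(\alpha)-\lambda(0)}{\alpha}\,g_\alpha-\epsilon c.
\end{equation}
Because $q$ increases along the generators, it is bounded above on $E_-$. So $g_\alpha$ is bounded there, uniformly in $\alpha$. Letting $\alpha\to0$ gives
\begin{equation}
\mathcal Dw\geq c\geq0\text{ on }E_-\quad\Longrightarrow\quad\lambda'(0)\leq0,\text{ strictly if }c>0. \label{past}
\end{equation}
On $E_+$ take $-1\leq\alpha<0$. Now $f_\alpha\leq-\epsilon w$ attains an interior maximum, and $g_\alpha$ is again uniformly bounded. The same steps give
\begin{equation}
\mathcal Dw\leq-c<0\text{ on }E_+\quad\Longrightarrow\quad\lambda'(0)>0. \label{future}
\end{equation}
If $\lambda^+<0$, then (\ref{Dw}) shows that both hypotheses hold with $c=1$ once $w_0$ is large. This is a contradiction. Therefore $\lambda^+\geq0$, and $\lambda^-\geq0$ follows from (\ref{swap}).

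By the Fredholm alternative we may now shift $W$ so that $h^+=b\psi_0$. The constant $b$ is zero if $\lambda^+>0$, and equals $\bar h^+$ if $\lambda^+=0$.

\medskip
\emph{Twisted pairs.} Suppose that $\lambda^+=0$. Strict concavity and $\lambda(1)\geq0$ give $\lambda'(0)>0$. Since $\mathcal Dw=-\bar h^+$, (\ref{past}) forces $\bar h^+>0$. By (\ref{swap}), $\lambda^-=0$ forces $\bar h^-<0$.

These necessary conditions are also sufficient. By (\ref{tw}), $\lambda$ has exactly two zeros, $\alpha_1\leq0$ and $\alpha_2\geq1$, with $\lambda'(\alpha_1)>0>\lambda'(\alpha_2)$. Put $e_\alpha=e^{\alpha q}/(\alpha(\alpha-1))$ for $\alpha\neq0,1$, together with $e_0=-q$ and $e_1=qe^q$. For constants $c_1,c_2>0$ consider
\begin{equation}
\phi=c_1e_{\alpha_1}\psi_{\alpha_1}+c_2e_{\alpha_2}\psi_{\alpha_2}+e^qv^-(x)-v^+(x). \label{sol}
\end{equation}
By (\ref{lin}) and (\ref{mode}), $\rho_s=0$ holds if
\begin{equation}
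L_0v^+=\begin{cases}h^+,&\lambda^+>0,\\ h^+-c_1\dot L_0\psi_0,&\lambda^+=0,\end{cases}
\qquad
L_1v^-=\begin{cases}h^-,&\lambda^->0,\\ h^--c_2\dot L_1\psi_1,&\lambda^-=0.\end{cases} \label{vv}
\end{equation}
In the upper cases the operator is invertible. In the lower cases the equations are solvable when $c_1=\bar h^+/\lambda'(0)$ and $c_2=\bar h^-/\lambda'(1)$ respectively, and these values are positive. Finally,
\begin{equation}
W_q=e^qV_q=c_1e^{\alpha_1q}\psi_{\alpha_1}+c_2e^{\alpha_2q}\psi_{\alpha_2}>0. \label{Wq}
\end{equation}
Since $\alpha_1\leq0$ and $\alpha_2\geq1$, both $W$ and $V$ run over all of $\mathbb R$ as $q$ does. So (\ref{sol}) is a complete junction with $p_s>0$.

\medskip
\emph{Untwisted pairs.} Suppose again that a junction exists. We rescale $V$ so that $\beta=0$, and by (\ref{swap}) we may assume $\delta\geq0$. Put $z=-w$, $t=-q$ and $\Delta_Y=\Delta+2Y_0\cdot D$. Then $z_t>0$, and (\ref{Dw}) becomes
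\begin{equation}
\Delta_Yz=\delta z_t+\lambda^+z+b. \label{heat}
\end{equation}
Wherever $z\geq1$, this gives, for a constant $K>0$,
\begin{equation}
-Kz\leq\Delta_Yz\leq K(z_t+z). \label{two}
\end{equation}

Let $T(x)\leq\infty$ be the supremum of $t$ on the generator $x$. We claim that $T$ is constant. It is lower semicontinuous, so unless $T\equiv\infty$ it attains a finite minimum $T_*$. Let $x_*$ be any point where it does. Choose $t_1<T_*$ and a ball $B$ about $x_*$ such that $z(t_1,\cdot)$ is defined and at least $1$ on $\bar B$. Set $z=+\infty$ for $t\geq T(x)$. The level sets of $z$ are continuous graphs over $\Sigma$, so this extension is continuous on $[t_1,\infty)\times\bar B$, with values in $[1,\infty]$.

Suppose that $T(x')>t'>T_*$ for some $x'\in B$. Let $\Gamma$ be the Dirichlet heat kernel of $K\partial_t-\Delta_Y+K$ on $B$. The parabolic comparison principle applies to $z$, because a finite function can touch $z$ from below only where $z$ is finite and hence smooth. The right inequality in (\ref{two}) then gives
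\begin{equation}
\int_B\Gamma(t'-t,x',y)\,z(t,y)\,dy\leq z(t',x')<\infty,\qquad t_1\leq t<T_*.
\end{equation}
For these times, the kernel has a positive lower bound on a smaller ball about $x_*$. So $z(t,\cdot)$ is bounded in $L^1$ on that ball. The left inequality in (\ref{two}) and the local maximum principle for subsolutions (\cite{GT}, Theorem 9.20) now bound $z(t,x_*)$ as $t\to T_*$. This contradicts completeness. Hence $T=T_*$ on $B$. The set $\{T=T_*\}$ is thus open and closed, which proves the claim.

For $t$ close enough to $T$, the level set of $t$ is therefore a closed section on which $z>0$. At a maximum of $z$ on this section, (\ref{heat}) gives $\lambda^+z+b\leq0$. This excludes $\lambda^+>0$, so $\lambda^+=0$. The identity
\begin{equation}
(\lambda^+-\lambda^-)\int_\Sigma\psi_1^*\psi_0=\int_\Sigma\delta\,\psi_1^*\psi_0,
\end{equation}
with $\lambda^-\geq0$ and $\delta\geq0$, then gives $\lambda^-=0$ and $\delta\equiv0$.

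Since $\delta=0$, (\ref{swap}) shows that the other end of the range of $q$ is constant too. Every level set of $q$ is thus a closed section, and on it (\ref{pair}) reads $L_0W=h^+$, $L_0V=h^-$. Hence $\bar h^\pm=0$, and after shifts $h^\pm=0$. The equations then say exactly that $W$ and $V$ are functions of $q$ times $\psi_0$. We have proved the following.

\begin{result}
Consider two complete non-expanding horizons that satisfy (\ref{bulk}) and have the same closed section $(\Sigma,\gamma)$.

(a) If the pair is twisted, a junction with $\rho_s=0$ and $p_s>0$ everywhere exists if and only if both of the following hold:
\begin{itemize}
\item $\lambda^+>0$, or $\lambda^+=0$ and $\bar h^+>0$;
\item $\lambda^->0$, or $\lambda^-=0$ and $\bar h^-<0$.
\end{itemize}
In that case (\ref{sol}) is such a junction.

(b) If the pair is not twisted, such a junction exists if and only if $\delta\equiv0$, $\lambda^\pm=0$ and $\bar h^\pm=0$. In affine parameters with $\beta=0$ and $h^\pm=0$, the junctions are then exactly $W=\psi_0F(V/\psi_0)$, where $F$ is an increasing diffeomorphism of $\mathbb R$ with $F''>0$.

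For $p_s<0$ the same criteria hold with the signs of $\bar h^\pm$ and $F''$ reversed.
\end{result}

In particular, two strictly stable vacuum horizons with the same cosmological constant can be joined in this way precisely when their rotation one-forms differ by more than a gradient.

\medskip
\emph{Uniqueness.} Let $\lambda^\pm>0$, and suppose that $d\beta$ vanishes to infinite order at no point. Consider a junction for which $\int p_s\,dV$ diverges at both ends of every generator. By (\ref{known}), $q$ then takes all real values on every generator. So $u=W_q$ is a positive solution of $\mathcal Au=0$ on $\mathbb R\times\Sigma$.

Since $[X_A,X_B]=-(d\beta)_{AB}\partial_q$, the $X_A$ and their repeated commutators span every tangent space. Bony's Harnack inequality \cite{Bo} therefore applies. It bounds a nonnegative solution and its derivatives, on any compact set, by a multiple of its value at one point. The nonnegative solutions normalized at a point thus form a compact convex set. By translation invariance they also obey $u(q+\tau,x)\leq K_\tau u(q,x)$.

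It follows that each translate of an extreme solution is a multiple of that solution. So an extreme solution has the form $e^{\alpha q}f(x)$ with $f>0$, and (\ref{mode}) gives $\lambda(\alpha)=0$. By the Krein--Milman theorem, $W_q$ has the form (\ref{Wq}) with $c_1,c_2\geq0$. Completeness makes both constants positive. Integrating $\phi_{qq}-\phi_q=W_q$ gives (\ref{sol}), and (\ref{vv}) fixes $v^\pm$.

For bifurcate Killing horizons we have $h^\pm=0$ and $v^\pm=0$. The Killing flows $W\to e^\sigma W$ and $V\to e^\tau V$ multiply $c_i$ by $e^{(1-\alpha_i)\sigma+\alpha_i\tau}$. This action is transitive because $\alpha_1\neq\alpha_2$.

\begin{result}
Let $\lambda^\pm>0$ and let $d\beta$ vanish to infinite order at no point. The junctions of Result 3(a) for which $\int p_s\,dV$ diverges at both ends of every generator are exactly the two-parameter family (\ref{sol}). For bifurcate Killing horizons there is just one, up to the Killing flows of the two sides.
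\end{result}

\section{Schwarzschild and Kerr geometries}

For two Schwarzschild geometries of mass $m$, Kruskal coordinates give $\omega^\pm=0$, $h^\pm=0$ and $L_\alpha=-\Delta+1/4m^2$. The pair is untwisted and $\lambda\equiv1/4m^2$. By Result 2, the future horizon carries no time-independent, nowhere vanishing pressure with $\rho_s=0$. By Result 3(b), the complete horizon carries no nowhere vanishing pressure with $\rho_s=0$, however it depends on time and angle.

The words ``nowhere vanishing'' cannot be dropped from the last statement. Let $G(x)>0$ be the Green function of $L_0$ with pole $x_0$, which is the profile of the Dray--'t Hooft shock wave \cite{DH}. Take a smooth $F$ with $F(y)=y$ for $y\leq1$ and $F''>0$ for $y>1$, and put
\begin{equation}
W=G\,F(V/G).
\end{equation}
On the set $V\leq G$ this is the identity and there is no shell. Since $G\to\infty$ at $x_0$, that set contains a neighbourhood of the generator $x_0$, so the junction is smooth and complete. Where $V>G$, both $V$ and $W$ are functions of $q$ times $G$, so (\ref{pair}) holds. There $\rho_s=0$ and $p_s>0$. The pressure eventually appears on every generator but one.

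Consider next the Kerr geometry with $0<a<m$ and horizon radius $r_H$. In ingoing Kerr coordinates $(v,r,\vartheta,\varphi)$ take $W=e^{\kappa v}$. The part of $\partial_r$ tangent to a section $v=$ const.\ is divergence-free. So the transverse expansion has the sign of $-\partial_r\det\gamma$, that is, of
\begin{equation}
-4r_H(r_H^2+a^2)+2(r_H-m)a^2\sin^2\vartheta<0.
\end{equation}
By (\ref{theta}) this says $L_01>0$. Integration against $\psi_0^*$ gives the known strict stability, $\lambda^+>0$.

The $d\vartheta$ part of the rotation form is exact, and we remove it by a rescaling. What remains is $\omega=\omega_\varphi(\vartheta)d\varphi$. It is odd in $a$, and it is not exact because $J\neq0$. The horizon metric fixes $m$ and $|a|$, so a Kerr interior has spin $a$ or $-a$. With equal spins the pair is untwisted and $\lambda$ is a positive constant. Results 2 and 3 then exclude a junction, as for Schwarzschild.

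With opposite spins the pair is twisted and $\omega_\alpha=(1-2\alpha)\omega$. On axisymmetric functions
\begin{equation}
L_\alpha=-\Delta+\tfrac12R_\gamma-(2\alpha-1)^2|\omega|^2.
\end{equation}
The zeros of $\lambda$ are therefore $\alpha>1$ and $1-\alpha$, with a common eigenfunction $\psi$, where
\begin{equation}
(2\alpha-1)^2=\min_f\frac{\int_\Sigma\left(|Df|^2+\frac12R_\gamma f^2\right)}{\int_\Sigma|\omega|^2f^2}
\end{equation}
and $f$ runs over axisymmetric functions. With $P=e^q$, the complete junction (\ref{sol}) is
\begin{equation}
W=\psi\left(\frac{P^\alpha}{\alpha}-\frac{P^{1-\alpha}}{\alpha-1}\right),\qquad
V=\psi\left(\frac{P^{\alpha-1}}{\alpha-1}-\frac{P^{-\alpha}}{\alpha}\right),\qquad0<P<\infty.
\end{equation}
It reverses the spin of the black hole with positive pressure and no surface energy. (A timelike shell between counter-rotating Kerr geometries was studied in \cite{KG}.) The form $d\beta$ is analytic and not identically zero, so this junction is unique in the sense of Result 4.

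On the future horizon, Result 2 gives a junction with a constant positive pressure. With $A=8\pi mr_H$ and $|J^\pm|=ma$, (\ref{main}) and (\ref{Jb}) yield
\begin{equation}
\frac{2a}{r_H+a}\,\frac1{16\pi l}\leq p_s<\frac1{16\pi l}.
\end{equation}
Thus $16\pi l\,p_s\to1$ in the extremal limit $a\to m$.

\section{Rindler geometry}

For a null plane in four-dimensional Minkowski space, $\Sigma=\mathbb R^2$ and $\omega^\pm$, $Q^\pm$, $h^\pm$ all vanish. Eqs.~(\ref{pair}) say that $V$ and $W$ are harmonic at fixed $q$. We assume only that $V$ runs over $\mathbb R$ on every generator, and we may take $p_s>0$.

Let $U_q\subset\mathbb R^2$ be the open set of generators on which the value $q$ is attained. Off $U_q$, set $V(q,x)=+\infty$ or $-\infty$ according as $q$ lies above or below the range on the generator $x$. As in Sec.~5, $V(q,\cdot)$ is then continuous, with values in $[-\infty,\infty]$.

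Suppose that $U_q$ is not empty. On a small disc about any boundary point of $U_q$, one of $\pm V(q,\cdot)$ is superharmonic, and it equals $+\infty$ exactly off $U_q$. The set where a superharmonic function is infinite is polar, and so has no interior \cite{Ra}. Hence the closure of $U_q$ is open and is the whole plane. The complement of $U_q$ is thus a closed polar set.

Let $q<q'$, with $U_q$ and $U_{q'}$ both nonempty. Then $V(q',\cdot)-V(q,\cdot)$ is positive and harmonic off a closed polar set. By the extended Liouville theorem in the plane \cite{Ra}, such a function is constant. Continuity gives $U_q=U_{q'}$. Every point lies in some $U_q$, so each nonempty $U_q$ is $\mathbb R^2$. It follows that $V$ is a function of $q$ plus a harmonic function of $x$. Since $W_q=e^qV_q$, the same is true of $W$. Conversely, all such pairs solve (\ref{pair}).

\begin{result}
On the four-dimensional Rindler horizon, with complete interior generators, the junctions with $\rho_s=0$ and nowhere vanishing pressure are exactly
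\begin{equation}
W=F\left(V-f_1(x)\right)+f_2(x),\qquad8\pi p_s=F''/F',
\end{equation}
where $f_1$ and $f_2$ are harmonic on $\mathbb R^2$, $F'>0$ and $F''\neq0$.
\end{result}

The choice $W=e^{V/2l}$ covers the future horizon $W>0$. It makes $k=\partial_V$ equal to the boost Killing vector with $\kappa=1/2l$, and it gives $\rho_s=0$ and $p_s=1/16\pi l$. So Culetu's Rindler stress is an exact solution of both junction conditions.

\section{Conclusions}

The condition that a horizon carry pressure but no surface energy is linear in the Legendre transform of the soldering. For compact sections, its solvability is governed by the concave function $\lambda(\alpha)$. The zeros of $\lambda$ give the possible time-independent pressures, $p_s=1/(16\pi l\alpha)$. Its values at $0$ and $1$ enter the necessary and sufficient conditions for a complete junction with any time dependence.

The value $1/16\pi l$ of \cite{HC} is the case $\alpha=1$. It is exact for the Rindler horizon and impossible between two Schwarzschild geometries. For a shell that reverses the spin of a Kerr black hole it is a strict upper bound, approached at extremality.

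The shells with $p_s>0$ have a positive semidefinite stress tensor, so they obey the null and weak energy conditions. Like every null shell with pressure, they violate the dominant energy condition, and we have not proposed a matter model for them. We have also not classified the junctions whose pressure has zeros, or the twisted junctions outside the class of Result 4.

\begin{thebibliography}{99}

\bibitem{PT} R. H. Price and K. S. Thorne, Phys. Rev. D33, 915 (1986).
\bibitem{PW} M. K. Parikh and F. Wilczek, Phys. Rev. D58, 064011 (1998) (arXiv: gr-qc/9712077).
\bibitem{HC} H. Culetu, \textit{Horizon pressure from junction conditions for Schwarzschild and Rindler geometries}, arXiv preprint (February 2016).
\bibitem{BI} C. Barrab\`es and W. Israel, Phys. Rev. D43, 1129 (1991).
\bibitem{EP} E. Poisson, arXiv: gr-qc/0207101.
\bibitem{MM} P. O. Mazur and E. Mottola, Class. Quantum Grav. 32, 215024 (2015) (arXiv: 1501.03806).
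\bibitem{BGM} P. Beltracchi, P. Gondolo and E. Mottola, Phys. Rev. D105, 024001 (2022) (arXiv: 2103.05074).
\bibitem{BO} M. Blau and M. O'Loughlin, JHEP 03, 029 (2016) (arXiv: 1512.02858).
\bibitem{BB} S. Bhattacharjee and A. Bhattacharyya, arXiv: 1707.01112.
\bibitem{MM1} M. Manzano and M. Mars, arXiv: 2102.05987; arXiv: 2309.14874.
\bibitem{MM2} M. Manzano and M. Mars, arXiv: 2205.08831.
\bibitem{MOS} M. Manzano, A. Ohanyan and R. Steinbauer, arXiv: 2508.00231.
\bibitem{AMS} L. Andersson, M. Mars and W. Simon, Adv. Theor. Math. Phys. 12, 853 (2008).
\bibitem{Ma} M. Mars, Class. Quantum Grav. 29, 145019 (2012) (arXiv: 1205.1724).
\bibitem{Ja} J. L. Jaramillo, arXiv: 1309.6593.
\bibitem{Do} S. K. Donaldson, \textit{Nahm's equations and free-boundary problems}, arXiv: 0709.0184.
\bibitem{LP} V. Ya. Lin and Y. Pinchover, Mem. Amer. Math. Soc. 112, no. 540 (1994).
\bibitem{ABL} A. Ashtekar, C. Beetle and J. Lewandowski, Class. Quantum Grav. 19, 1195 (2002); J. Lewandowski and T. Paw{\l}owski, Class. Quantum Grav. 22, 1573 (2005).
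\bibitem{JRD} J. L. Jaramillo, M. Reiris and S. Dain, Phys. Rev. D84, 121503 (2011) (arXiv: 1106.3743).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer (1983).
\bibitem{Bo} J.-M. Bony, Ann. Inst. Fourier 19, 277 (1969), Sec. 7.
\bibitem{DH} T. Dray and G. 't Hooft, Nucl. Phys. B253, 173 (1985).
\bibitem{KG} J. P. Krisch and E. N. Glass, arXiv: 0908.1835.
\bibitem{Ra} T. Ransford, \textit{Potential Theory in the Complex Plane}, Cambridge University Press (1995), Ch. 3.

\end{thebibliography}
\end{document}
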